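\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Vs}{\mathcal V}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Completeness of eigenfunctions]{Completeness and Incompleteness of the Eigenfunctions of a Class of Complex Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{34L10, 47A12, 47B44, 35P10}
\keywords{Root vectors, numerical range, complex potential, indicator function, strongly elliptic operator}

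\begin{abstract}
For the operator $-d^2/dx^2+cx^\beta$ on the half-line, we prove that the eigenfunctions are complete for every $\beta>0$ when $|\arg c|\le\pi/2$. The case $c=i$ answers a question of Almog. We also show that the angle $\pi/2$ cannot be enlarged, and that for each $\beta<2$ completeness fails when $c$ is close to the negative axis. As an application, we construct strongly elliptic Dirichlet problems with bounded measurable coefficients whose root functions are incomplete.
\end{abstract}

\maketitle

\section{Introduction}

Completeness of the root vectors of a non-selfadjoint operator is most often derived from the theorem of Keldysh and Lidskii. It applies when the resolvent is in the Schatten class $\mathfrak S_p$ and the numerical range lies in a sector of opening less than $\pi/p$ \cite[Chapter V]{GK}. Conditions of this type are standard for elliptic boundary value problems \cite{Agm} and for Schr\"odinger operators with complex potentials \cite{Lid,Dav,AH}. The basic test case for what happens without them is
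\begin{equation}\label{eq:H}
 H=-\frac{d^2}{dx^2}+cx^\beta\quad\text{in }L^2(0,\infty),\qquad \beta>0,\quad |\arg c|<\pi .
\end{equation}
The classical theorem covers $|\arg c|<2\pi\beta/(2+\beta)$, which for $c=i$ means $\beta>2/3$. Almog \cite{Alm} asked whether the eigenfunctions of $-d^2/dx^2+ix^\beta$ are complete also for $0<\beta\le2/3$. Savchuk \& Shkalikov \cite{SS} passed the classical angle for the Airy operator $\beta=1$, where they reached $|\arg c|<5\pi/6$. Tumanov settled the case $\beta=2/3$ of Almog's problem \cite{Tum1}, and then enlarged the classical angle by a positive amount for each $\beta<2$ \cite{Tum2}. As far as we know, Almog's problem has remained open for small $\beta$, and incompleteness has not been proved for any operator \eqref{eq:H}.

In this paper, we prove completeness for all $\beta>0$ and $|\arg c|\le\pi/2$, and we prove incompleteness in two other regimes. Both results come from one criterion, which is necessary and sufficient apart from a case of equality.

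One step of our proof resembles an idea of Engstr\"om \& Torshage \cite{ET}. They treat operator functions that are far from selfadjoint by finding a curve that separates the numerical range, and then passing to a smaller function that is equivalent after extension. The numerical range of $H$ is convex, so no such curve exists. However, one Dirichlet condition at a suitable point $X$ splits $H$ into two operators whose numerical ranges lie on opposite sides of a line through $\lambda$. This reduces $H-\lambda$ to a scalar function, which is loosely analogous to the spectral divisor in \cite{ET}. The point $X$ must move with $\lambda$, so the reduction is not holomorphic. Its $\bar\partial$-derivative is explicit, and it forces an entire function $(H-\lambda)^{-1}f$ to be more convex than the Phragm\'en--Lindel\"of principle requires. Indicator functions and WKB solutions were already used for \eqref{eq:H} in \cite{SS,Tum1,Tum2}, and a related $\bar\partial$-equation for a scalar reduction appears in Hager's work on random perturbations \cite{Hag}.

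Section 2 fixes the notation and lists the classical results that we use.

In Section 3, we separate the numerical range and find the size of the scalar function.

In Section 4, we prove the criterion for completeness, Theorem \ref{thm:crit}.

In Section 5, we evaluate the criterion. Theorem \ref{thm:almog} solves Almog's problem, Theorem \ref{thm:incomp} gives the incomplete systems, and Theorem \ref{thm:airy} extends the range of \cite{SS} to $17\pi/18$.

In Section 6, we construct strongly elliptic operators with incomplete root systems on every bounded open set in dimension $d\ge4$.

\section{Preliminaries}

The numerical range of an operator $L$ is denoted by $W(L)$. If $L$ has compact resolvent, set
\[
 \Vs(L):=\bigcap_{\mu\in\C}\ \bigcap_{n\ge1}\ran(L-\mu)^n .
\]
This is the orthogonal complement of the root vectors of $L^*$, and $f\in\Vs(L)$ if and only if $(L-\lambda)^{-1}f$ extends to an entire function. In this paper $L^*$ is always the complex conjugate of $L$. Hence, the closed span of the root vectors of $L$ has codimension $\dim\Vs(L)$.

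Set $\ell u:=-u''+cx^\beta u$ and fix one of the boundary conditions $u(0)=0$, $u'(0)=0$. The operator $H$ is defined by the form $\|u'\|^2+c\|x^{\beta/2}u\|^2$. The following facts are standard \cite{Lid,SS,Tum2}. The domain of $H$ consists of all $u\in L^2$ with $\ell u\in L^2$ that satisfy the boundary condition. The eigenvalues are algebraically simple, and $H^{-1}\in\mathfrak S_p$ for $p>1/2+1/\beta$.

The cases $\beta\ge2$ and $c>0$ are covered by the Keldysh--Lidskii theorem. After scaling and conjugation, we may therefore assume that $0<\beta<2$ and $c=e^{i\alpha}$ with $0<\alpha<\pi$. Then $W(H)$ lies in the closure of $\Sigma:=\{0<\arg\lambda<\alpha\}$. Define
\[
 \rho:=\frac12+\frac1\beta>1,\quad T:=\frac\pi\rho,\quad
 \theta_*:=\frac{2\alpha}{2+\beta},\quad B:=\int_0^1\sqrt{1-t^\beta}\,dt,
\]
and note that $\rho(\alpha-\theta_*)=\alpha/2$. We write $\lambda=re^{i\theta}$, and identify a function $s(\theta)$ with its homogeneous extension $s(\lambda):=r^\rho s(\theta)$.

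For $\lambda\in\Sigma$ let
\[
 k(x):=\sqrt{\lambda-cx^\beta},\quad \Re k>0,\qquad X=X(\lambda):=\Big(\frac{\Im\lambda}{\sin\alpha}\Big)^{1/\beta}.
\]
Then $k(X)^2=r\sin(\alpha-\theta)/\sin\alpha>0$, and $\Im k(x)$ has the sign of $X-x$. Our criterion is expressed in the two homogeneous functions
\begin{equation}\label{eq:hg}
 h(\lambda):=\int_0^X\Im k\,dx,\qquad
 g(\theta):=\begin{cases}h(\theta),&\theta\le\theta_*,\\ h(\theta)-2B\sin\rho(\theta-\theta_*),&\theta\ge\theta_*.\end{cases}
\end{equation}
They are continuous on $[0,\alpha]$, and $g\le h$. Further, $h(0)=0$, $h>0$ on $(0,\alpha]$, and $h(\alpha)=B\sin(\alpha/2)$. The function $h$ is smooth in $\Sigma$. Since $\Im k(X)=0$, we have $2i\partial_\lambda h=\int_0^X(2k)^{-1}dx$, and a second differentiation gives
\begin{equation}\label{eq:lap}
 \Delta h=\frac{X}{2\beta k(X)\Im\lambda}>0 .
\end{equation}

A \emph{sinusoid} is a real solution of $\tau''+\rho^2\tau=0$, so that $\tau(\theta+T)=-\tau(\theta)$. A continuous function $s$ on an interval is called \emph{$\rho$-convex} if $s(\lambda)$ is subharmonic in the corresponding open sector. At each interior point $\theta_0$ it has a \emph{supporting sinusoid} $\tau$, that is, $\tau(\theta_0)=s(\theta_0)$ and $\tau\le s$ for $|\theta-\theta_0|\le T$. In particular,
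\begin{equation}\label{eq:half}
 s(\theta)+s(\theta+T)\ge0 .
\end{equation}
If $s\le0$ at the ends of an interval shorter than $T$, then $s\le0$ on that interval.

Let $u$ be a scalar or vector valued function that is holomorphic for large $r$ in a sector, with $\log\|u\|\le Cr^\rho$. Its \emph{indicator}
\[
 w(\theta):=\limsup_{r\to\infty}r^{-\rho}\log^+\|u(re^{i\theta})\|
\]
is $\rho$-convex in the interior, and
\begin{equation}\label{eq:unif}
 \log\|u(\lambda)\|\le w(\lambda)+o(r^\rho)
\end{equation}
uniformly in smaller closed sectors. See \cite[Lecture 8]{Lev} for these facts.

Unless otherwise stated, estimates refer to $r\to\infty$ and are uniform for $\theta$ in compact subsets of $(0,\alpha)$. We write $a\preceq b$ if $a\le r^Cb$ for some $C$, and $a\simeq b$ if $a\preceq b\preceq a$.

Finally, we state the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{Olv} for our equation. Fix $\delta>0$, and consider a piecewise smooth complex path in $|x|\ge1$ together with a continuous branch $p$ of $(cx^\beta-\lambda)^{1/2}$ on it. The path is called \emph{progressive} if
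\[
 \Re(p\,dx)\ge0,\qquad |p|^2\ge\delta(|x|^\beta+r),\qquad \int|x|^{-2}|dx|\le1/\delta .
\]
Along such a path, $\ell y=\lambda y$ has a solution with
\begin{equation}\label{eq:LG}
 y=p^{-1/2}\exp\Big(-\int^xp\Big)\big(1+O(r^{-1/2})\big),\qquad
 y'=-py\big(1+O(r^{-1/2})\big).
\end{equation}
The error has this size because $|p^{-1/2}(p^{-1/2})''|\le C|x|^{-2}r^{-1/2}$. Assume that the path ends with an infinite ray on which $cx^{\beta+2}$ is not negative. Then $y$ is, up to a factor, the only solution that decays on the ray, and it can locally be chosen holomorphic in $\lambda$.

\section{Reduction to a scalar function}

Let $H_X=H^-\oplus H^+$ be the operator in $L^2(0,X)\oplus L^2(X,\infty)$ that is obtained from $H$ by imposing a Dirichlet condition at $X=X(\lambda)$.

\begin{lem}\label{lem:sep}
The horizontal line through $\lambda$ separates $W(H^-)$ from $W(H^+)$, and $1\preceq\dist(\lambda,W(H^\pm))$. Consequently, $\|(H_X-\lambda)^{-1}\|\preceq1$.
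\end{lem}
\begin{proof}
Let $\zeta=\langle H^\pm v,v\rangle$ with $\|v\|=1$. Then
\[
 \pm\Im(\zeta-\lambda)=\sin\alpha\int|x^\beta-X^\beta|\,|v|^2dx>0 .
\]
If $|\zeta-\lambda|\le1$, then $\cos(\alpha/2)\|v'\|^2\le|\zeta|\le2r$. Since $v(X)=0$, the integral of $|v|^2$ over $|x-X|<\delta r^{-1/2}$ is at most $\delta^2r^{-1}\|v'\|^2$. This is at most $1/2$ for a small fixed $\delta$. Hence $|\Im(\zeta-\lambda)|\ge C^{-1}r^{-1/2}X^{\beta-1}$. The last claim follows because $H^\pm$ have compact resolvents.
\end{proof}

Let $S(x)=S(x,\lambda)$ be the solution of $\ell y=\lambda y$ with Cauchy data $(0,1)$ at zero in the Dirichlet case, and $(1,0)$ in the Neumann case. It is entire of order $1/2$ in $\lambda$. Assume that $|x_1|=1$ and that $\lambda x_1^2/r$ stays away from $1$. The usual comparison with $\sin\sqrt\lambda x$ and $\cos\sqrt\lambda x$ on the segment $[0,x_1]$ gives
\begin{equation}\label{eq:start}
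 |S(x_1)|\simeq\exp\Re\int_0^{x_1}p,\qquad \frac{S'(x_1)}{S(x_1)}\sim p(x_1),
 \qquad\text{where }\Re(px_1)>0 .
\end{equation}
Let $Y$ and $Z$ be the non-trivial solutions that decay on the rays $\arg x=-\theta_*/2$ and $\arg x=(\pi-\alpha)/2$, respectively.

\begin{lem}\label{lem:sol}
The solution $Y$ belongs to $L^2(0,\infty)$, and
\[
 |S(X)|\simeq e^{h(\lambda)},\qquad \Big|\frac{Z(X)}{Z(1)}\Big|\simeq e^{-h(\lambda)},\qquad
 \frac{S'(X)}{S(X)}\sim\frac{Y'(X)}{Y(X)}\sim-\frac{Z'(X)}{Z(X)}\sim-ik(X).
\]
\end{lem}
\begin{proof}
In the sector $0\le\vartheta=\arg x\le(\pi-\alpha)/2$, the argument of $cx^\beta$ lies in $[\alpha,\pi)$. Hence $k$ is holomorphic there, and
\[
 \frac{\alpha-\pi}2+\Big(1+\frac\beta2\Big)\vartheta\le\arg(xk)\le\frac\theta2+\vartheta .
\]
Thus $\Re(xk)>0$ in the sector, and $\Im(xk)>0$ on its upper side. The circular arc from a real point $x\ge1$ to the upper side, followed by that side, is therefore progressive for $p=-ik$. The claims on $Z$ follow from \eqref{eq:LG}.

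The segment from $X$ to $1$ is progressive for $p=ik$. Let $Z_1$ be the corresponding solution and normalize $Z(1)=Z_1(1)=1$, so that $|Z_1(X)|\simeq\exp\int_1^X\Im k$. By \eqref{eq:start} with $x_1=1$,
\[
 S=S(1)\big((1+o(1))Z_1+o(1)Z\big).
\]
This gives the claims on $S$.

For $x\ge X$, follow the real axis from $x$ to $x_0:=\max(x,Nr^{1/\beta})$, where $N$ is a large constant. Continue along the spiral $x_0e^{(1-i)t}$, $0\le t\le\theta_*/2$, and then along the ray $\arg x=-\theta_*/2$. Start with $p=ik$, which has $\Re p\ge0$ on $[X,\infty)$. Up to an error $O(N^{-\beta})$, the argument of $xp$ lies in $[0,\alpha/2]$ on the spiral and is zero on the ray. Hence the path is progressive, and $Y$ satisfies \eqref{eq:LG} on $[X,\infty)$.
\end{proof}

Let $[y_1,y_2]:=y_1y_2'-y_1'y_2$ denote the Wronskian, and define
\[
 \Psi:=\begin{cases}S/S(X)&\text{on }(0,X),\\ Y/Y(X)&\text{on }(X,\infty),\end{cases}
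 \qquad M(\lambda):=\Psi'(X-)-\Psi'(X+)=-\frac{[S,Y]}{S(X)Y(X)}.
\]

\begin{lem}\label{lem:M}
We have $|M|\preceq1$. Moreover, $|M|\simeq e^{-h(\lambda)-g(\lambda)}$ for $\theta$ in compact subsets of $(0,\alpha)\setminus\{\theta_*\}$. In particular, $h+g\ge0$.
\end{lem}
\begin{proof}
The first claim is immediate from Lemma \ref{lem:sol}. Set $x_1:=e^{-i\theta_*/2}$. On the ray $x=tx_1$ we have $p\,dx=(t^\beta-\lambda e^{-i\theta_*})^{1/2}dt$. Since $\theta\ne\theta_*$, the whole ray $t\ge1$ is progressive. Then \eqref{eq:LG} and \eqref{eq:start} give $|[S,Y]|\simeq|S(x_1)Y(x_1)|$, and hence
\[
 \Big|\frac{[S,Y]}{Y(X)}\Big|\simeq\exp\Re\int_{\mathcal P}p\,dx .
\]
Here $\mathcal P$ runs from $0$ along the ray, and returns to $X$ along the spiral and the real axis.

In the region between $\mathcal P$ and the real axis, the argument of $cx^\beta$ ranges over $(\theta_*,\alpha)$. If $\theta<\theta_*$, then $p$ has no zero there, and the exponent is $\Re\int_0^Xik=-h(\lambda)$. If $\theta>\theta_*$, the region contains one branch point, $x_*=(\lambda/c)^{1/\beta}$. Cutting along $[0,x_*]$, we obtain
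\[
 \int_{\mathcal P}p\,dx=i\int_0^Xk\,dx-2i\sqrt\lambda\,x_*B,\qquad
 \sqrt\lambda\,x_*=r^\rho e^{i\rho(\theta-\theta_*)}.
\]
In both cases the exponent equals $-g(\lambda)$.
\end{proof}

\begin{prop}\label{prop:red}
If $u\in\dom H$ and $(H-\lambda)u=f$, then
\begin{equation}\label{eq:red}
 u=(H_X-\lambda)^{-1}f+u(X)\Psi,\qquad M(\lambda)u(X)=\int_0^\infty f\Psi\,dx .
\end{equation}
Further, $\|\Psi\|\preceq1$ and $|u(X)|\preceq\|u\|+\|f\|$. On each ray in $\Sigma$ with $\theta\ne\theta_*$,
\begin{equation}\label{eq:res}
 \|(H-\lambda)^{-1}\|\preceq e^{h(\lambda)+g(\lambda)} .
\end{equation}
\end{prop}
\begin{proof}
The function $u-u(X)\Psi$ belongs to $\dom H_X$, which gives the first identity. The second is Green's formula on the two intervals. Take $\eta_0\in C_0^\infty(-1,1)$ with $\eta_0(0)=1$ and set $\eta:=\eta_0(\cdot-X)$. Then $\Psi=\eta-(H_X-\lambda)^{-1}(\ell-\lambda)\eta$, so $\|\Psi\|\preceq1$ by Lemma \ref{lem:sep}. The bound on $u(X)$ follows from
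\[
 |u(X)|^2\le2\|u\|\|u'\|,\qquad \cos(\alpha/2)\|u'\|^2\le r\|u\|^2+\|f\|\|u\| .
\]
Finally, \eqref{eq:res} follows from \eqref{eq:red} and Lemma \ref{lem:M}.
\end{proof}

\begin{cor}\label{cor:V}
For large $r$, the solution $V:=[S,Y][Z,Y]^{-1}Z$ is holomorphic in $\lambda$, and
\[
 \|S\|_{L^2(0,X)}+\|S-V\|_{L^2(X,\infty)}\preceq e^{h(\lambda)},\qquad
 |V(X)|\le e^{-g(\lambda)+o(r^\rho)} .
\]
\end{cor}
\begin{proof}
Lemma \ref{lem:sol} gives $[Z,Y]\sim-2ik(X)Z(X)Y(X)\ne0$. Since $V$ does not depend on the normalization of $Y$ and $Z$, it is holomorphic. Moreover,
\[
 |V(X)|\simeq|M||S(X)|\preceq e^{h(\lambda)}.
\]
The solution $S-V$ is a multiple of $Y$, so the first estimate follows from $\|\Psi\|\preceq1$. The holomorphic function $V(1,\lambda)$ satisfies $|V(1)|\simeq e^{h(\lambda)}|V(X)|$. By Lemma \ref{lem:M}, its indicator is $h-g$ for $\theta\ne\theta_*$, and by continuity also at $\theta_*$. Now apply \eqref{eq:unif}.
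\end{proof}

\section{A criterion for completeness}

Fix $f\in\Vs(H)$ and let $u(\lambda)=u(\cdot,\lambda)$ be the entire extension of $(H-\lambda)^{-1}f$. By Carleman's inequality for operators in $\mathfrak S_p$ \cite[XI.9]{DS}, $u$ is a quotient of entire functions of finite order. Hence it has finite order. On rays outside $\overline\Sigma$ we have $\|u\|=O(1/r)$, and inside we have \eqref{eq:res}. The Phragm\'en--Lindel\"of principle in narrow angles about the directions $0$, $\theta_*$, and $\alpha$ then gives $\log\|u\|\le Cr^\rho$ in the whole plane. By continuity, the indicator $w$ of $u$ satisfies
\begin{equation}\label{eq:w}
 w(0)=w(\alpha)=0,\qquad 0\le w\le h+g\quad\text{on }[0,\alpha].
\end{equation}

\begin{lem}\label{lem:dbar}
Let $D\subset\Sigma$ be a closed disc with centre $\zeta_0$, and let $P$ be a polynomial with $\Re P\le h$ on $D$. Set $m:=\max_{\partial D}(w-h+\Re P)$. Then
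\[
 \|u(r\zeta_0)\|\preceq1+e^{r^\rho(h(\zeta_0)-\Re P(\zeta_0))}\big(1+e^{r^\rho(m+o(1))}\big).
\]
\end{lem}
\begin{proof}
For large $|\lambda|$, define the $C^1$ function
\[
 G(\lambda):=\frac{u(X(\lambda),\lambda)}{S(X(\lambda),\lambda)} .
\]
Lemma \ref{lem:sol} and Proposition \ref{prop:red} give
\begin{equation}\label{eq:G}
 e^{h}|G|\preceq1+\|u\|,\qquad \|u\|\preceq1+e^h|G| .
\end{equation}
For fixed $x$, both $u$ and $S$ are holomorphic in $\lambda$. Since $[S,u]'=-Sf$ and $[S,u](0)=0$, it follows that
\[
 \bar\partial G=\frac{[S,u](X)}{S(X)^2}\,\bar\partial X=-\frac{\bar\partial X}{S(X)}\int_0^Xf\Psi\,dx,
 \qquad\text{so}\quad |\bar\partial G|\preceq e^{-h}.
\]
Apply the Cauchy--Pompeiu formula on $D$ to $\zeta\mapsto G(r\zeta)e^{r^\rho P(\zeta)}$. The area integral is $\preceq1$, because $\Re P\le h$. By \eqref{eq:unif} and \eqref{eq:G}, the boundary integral is at most $e^{r^\rho(m+o(1))}$. The second inequality in \eqref{eq:G} completes the proof.
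\end{proof}

\begin{lem}\label{lem:convex}
The function $w-h$ is $\rho$-convex on every open interval on which $w>0$. If $w\equiv0$, then $f=0$.
\end{lem}
\begin{proof}
Assume that $w_0:=w(\zeta_0)>0$. Let $D\subset\Sigma$ be any disc about $\zeta_0$ on which the oscillations of $w$ and $h$ are less than $w_0/4$. For $0<\epsilon<w_0/4$, choose a polynomial $P$ with $|w-h+\Re P|\le\epsilon$ on $\partial D$. By the maximum principle, $\Re P\le h$ on $D$. Lemma \ref{lem:dbar} yields
\[
 w_0\le\max\{0,\ h(\zeta_0)-\Re P(\zeta_0)+\epsilon\}.
\]
Hence $(w-h)(\zeta_0)$ exceeds the mean of $w-h$ over $\partial D$ by at most $2\epsilon$. This proves the first claim.

Assume that $w\equiv0$, and take any $\zeta_0\in\Sigma$. By \eqref{eq:lap} and Taylor's formula, there are $\delta>0$ and a quadratic polynomial $P$ such that, on a small disc about $\zeta_0$,
\[
 \Re P(\zeta_0)=h(\zeta_0),\qquad \Re P(\zeta)\le h(\zeta)-\delta|\zeta-\zeta_0|^2 .
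\]
Then $m<0$, and Lemma \ref{lem:dbar} shows that $u$ is polynomially bounded on the ray through $\zeta_0$. Finitely many rays with this property divide the plane into arbitrarily narrow angles. Since $u$ has finite order, it is a polynomial. It tends to zero on the negative axis, so $u=0$ and $f=0$.
\end{proof}

The next lemma goes in the opposite direction and produces vectors in $\Vs(H)$.

\begin{lem}\label{lem:construct}
Let $0<\theta_1<\theta_2<\alpha$, and let $s$ be a continuous function with
\[
 s<g\ \text{ on }[\theta_1,\theta_2],\qquad s(\theta_j)<-h(\theta_j),\quad j=1,2 .
\]
Assume that $F$ is holomorphic for large $r$ in the sector $\theta_1\le\theta\le\theta_2$, that $|F|\preceq e^{s(\lambda)}$, and that $|F|\to\infty$ on some interior ray. Then $\dim\Vs(H)=\infty$.
\end{lem}
\begin{proof}
Set $\Lambda_b:=\{\theta_1\le\theta\le\theta_2,\ \Im\lambda\ge b\}$. For a rational function $R$ and large $b$, define
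\[
 f_R(x):=\int_{\partial\Lambda_b}R(\lambda)F(\lambda)S(x,\lambda)\,d\lambda .
\]
On the contour, $|F|\le Ce^{-\epsilon r^\rho}$ for some $\epsilon>0$. Hence the integral can be differentiated twice in $x$, and it does not depend on $b$. The function $f_R$ satisfies the boundary condition, and
\begin{equation}\label{eq:shift}
 (\ell-\mu)f_R=f_{(\lambda-\mu)R},\qquad\mu\in\C .
\end{equation}

We show that $f_R\in L^2$. Let $\Theta_\lambda$ be equal to $S$ on $(0,X)$ and to $S-V$ on $(X,\infty)$. For large $x$, let $\gamma_x$ be the horizontal segment in $\Lambda_b$ on which $X(\lambda)=x$. The part of $\partial\Lambda_b$ below $\gamma_x$ can be deformed into $\gamma_x$, which gives
\[
 f_R(x)=\int_{\partial\Lambda_b}RF\,\Theta_\lambda(x)\,d\lambda+\int_{\gamma_x}RF\,V(X(\lambda),\lambda)\,d\lambda .
\]
By Corollary \ref{cor:V}, the first integral converges absolutely in $L^2$, because $s+h<0$ on the two rays. The second decays exponentially in $x$, because $s<g$. Thus $f_R\in L^2$ for all $R$. By \eqref{eq:shift}, $f_R\in\dom H$ and $f_R=(H-\mu)^nf_{R/(\lambda-\mu)^n}$. Consequently, $f_R\in\Vs(H)$.

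It remains to show that $f_R\ne0$ for each polynomial $R\ne0$. Suppose that $f_R=0$. Then $f_{\lambda^jR}=0$ for all $j\ge0$, and the Cauchy data at $x=0$ show that all moments of $RF$ on $\partial\Lambda_b$ vanish. Since $\rho>1$, we can sum the exponential series and obtain $\int_{\partial\Lambda_b}e^{it\lambda}RF\,d\lambda=0$. Multiplication by $e^{-it\mu}$ and integration over $t>0$ give
\[
 \int_{\partial\Lambda_b}\frac{R(\lambda)F(\lambda)}{\lambda-\mu}\,d\lambda=0
\]
for $\Im\mu<0$, and hence for all $\mu\notin\Lambda_b$. This holds for every large $b$. If $\mu$ is an interior point of $\Lambda_b$, we raise the horizontal side past $\mu$ and find that the integral equals $2\pi iR(\mu)F(\mu)$. Then $RF$ is bounded on interior rays, which is a contradiction.
\end{proof}

We can now state the criterion. It concerns numbers $a$, $\varphi$, $\psi$ with
\begin{equation}\label{eq:triple}
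 a>0,\qquad 0\le\varphi<\psi\le\alpha,\qquad T<\psi-\varphi<2T,
\end{equation}
and the following inequalities for the sinusoid $\tau(\theta):=a\sin\rho(\theta-\varphi)$:
\begin{equation}\label{eq:crit}
 \tau\le g\ \text{ on }[\varphi,\psi],\qquad \tau(\psi)\le-h(\psi).
\end{equation}

\begin{thm}\label{thm:crit}
Let $h$ and $g$ be given by \eqref{eq:hg}.
\begin{itemize}
\item[{\rm(i)}] If no triple \eqref{eq:triple} satisfies \eqref{eq:crit}, then the eigenfunctions of $H$ are complete.
\item[{\rm(ii)}] If some triple \eqref{eq:triple} satisfies \eqref{eq:crit} with strict inequalities, then their closed span has infinite codimension.
\end{itemize}
\end{thm}
\begin{proof}
(i) Assume that $0\ne f\in\Vs(H)$. By Lemma \ref{lem:convex}, the set $\{w>0\}$ has a component $(\psi_0,\psi)\subset(0,\alpha)$, and $s:=w-h$ is $\rho$-convex on its closure. From \eqref{eq:w} we have $s\le g$, and $s=-h$ at both ends. The $\rho$-convexity of $w$ gives $\psi-\psi_0\ge T$. Equality would contradict \eqref{eq:half} for $s$, since $h(\psi)>0$.

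Let $\tau$ be a supporting sinusoid of $s$ at $\psi-T$. Then $\tau(\psi)\le-h(\psi)<0$, so $\tau(\psi-2T)<0<\tau(\psi-T)$. Hence $\tau=a\sin\rho(\theta-\varphi)$ with $a>0$ and $\psi-2T<\varphi<\psi-T$. If $\varphi<\psi_0$, then $0<\tau(\psi_0)\le s(\psi_0)\le0$, which is impossible. Thus $[\varphi,\psi]\subset[\psi_0,\psi]$, and \eqref{eq:crit} holds.

(ii) Since the inequalities are strict, $\varphi>0$, and we may assume that $\psi<\alpha$. Let $s_0$ be zero on $[0,\varphi]$ and equal to $\tau$ on $[\varphi,\psi]$. Since $\varphi<\alpha-T<\theta_*$, we have $s_0<g$ on $(0,\psi]$.

We first construct a function with growth $s_0$. Set
\[
 E(\lambda):=\exp\big(-ia(\lambda e^{-i\varphi})^\rho\big),\qquad\text{so that}\quad|E|=e^{\tau(\lambda)}.
\]
For a small $\delta>0$, let $\Gamma_\pm$ be the rays $\{te^{i(\varphi\pm\delta)}:t\ge1\}$, oriented outwards. Define
\[
 I(\lambda):=\frac1{2\pi i}\int_{\Gamma_-}\frac{\log(1+E(\mu))}{\mu-\lambda}\,d\mu
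 -\frac1{2\pi i}\int_{\Gamma_+}\frac{\log(1+1/E(\mu))}{\mu-\lambda}\,d\mu .
\]
The densities are holomorphic and exponentially decreasing near the rays, so $I$ is bounded for $r\ge2$. Let $F_0$ be equal to $e^{-I}$, $(1+E)e^{-I}$, and $Ee^{-I}$ for $\theta<\varphi-\delta$, $|\theta-\varphi|<\delta$, and $\theta>\varphi+\delta$, respectively. By the jump formula for Cauchy integrals, $F_0$ is holomorphic in $\Sigma\cap\{r>2\}$. For $\theta\le\psi$ it satisfies $\log|F_0|\le s_0(\lambda)+O(1)$, with equality when $\theta>\varphi+\delta$.

Now set $F:=F_0e^{-\epsilon\lambda^\rho}$ and $s:=s_0-\epsilon\cos\rho\theta$. For small $\epsilon>0$ we still have $s<g$ on $(0,\psi]$ and $s(\psi)<-h(\psi)$, and $|F|\to\infty$ on the ray $\theta=\varphi+T/2$. Since $s(0)=-\epsilon$ and $h(0)=0$, also $s(\theta_1)<-h(\theta_1)$ for a small $\theta_1>0$. Lemma \ref{lem:construct} applies with $\theta_2=\psi$.
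\end{proof}

\begin{cor}\label{cor:simple}
If $h(\psi-T)<h(\psi)$ for all $\psi\in(T,\alpha]$, then $\Vs(H)=\{0\}$. If $h(\psi-T)>h(\psi)$ for some $\psi\in(2T,\theta_*]$, then $\dim\Vs(H)=\infty$.
\end{cor}
\begin{proof}
The inequalities \eqref{eq:crit} imply $h(\psi)\le\tau(\psi-T)\le h(\psi-T)$, which gives the first claim. For the second, note that $h$ is $\rho$-convex by \eqref{eq:lap}. Let $\tau$ be its supporting sinusoid at $\psi-T$, and let $\varphi$ be the zero of $\tau$ in $(\psi-2T,\psi-T)$. On $[\varphi,\psi]$ we have $g=h>0$. Hence $(1-\epsilon)\tau$ satisfies \eqref{eq:crit} strictly for small $\epsilon>0$.
\end{proof}

\begin{rem}
Theorem \ref{thm:crit} does not decide the borderline case in which \eqref{eq:crit} can be satisfied, but not strictly. This case does not arise below.
\end{rem}

\section{Explicit conditions on the potential}

\subsection{The case $|\arg c|\le\pi/2$}

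In this range no condition on the growth of the potential is needed.

\begin{thm}\label{thm:almog}
Let $\beta>0$, $c\neq0$, and $|\arg c|\le\pi/2$. Then the eigenfunctions of $-d^2/dx^2+cx^\beta$, with the Dirichlet or the Neumann condition, are complete and minimal in $L^2(0,\infty)$. The same holds for $-d^2/dx^2+c|x|^\beta$ in $L^2(\R)$.
\end{thm}
\begin{proof}
In the upper half-plane, $\Im\sqrt\zeta=\sqrt{(|\zeta|-\Re\zeta)/2}$ is positive, increasing in $\Im\zeta$, and decreasing in $\Re\zeta$. Take $\zeta=e^{i\theta}-cx^\beta$. When $\theta$ increases in $[0,\alpha]\subset[0,\pi/2]$, $\Re\zeta$ decreases, while $\Im\zeta$ and $X$ increase strictly. Hence $h$ is strictly increasing, and Corollary \ref{cor:simple} gives completeness. The Riesz projections provide a biorthogonal system, which proves minimality. The operator on $\R$ is the direct sum of the Dirichlet and the Neumann operator.
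\end{proof}

\subsection{The case $|\arg c|>\pi/2$}

We now know that completeness holds if $|\arg c|\le\pi/2$ or $\beta\ge2$. The next theorem shows that neither constant can be improved.

\begin{thm}\label{thm:incomp}
The closed span of the eigenfunctions of $H$ has infinite codimension in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $|\arg c|\in(\pi/2,\pi)$ is fixed and $\beta$ is sufficiently small;
\item[{\rm(ii)}] $\beta\in(0,2)$ is fixed and $|\arg c|<\pi$ is sufficiently close to $\pi$.
\end{itemize}
\end{thm}
\begin{proof}
Let $r=1$, so that $X^\beta=\sin\theta/\sin\alpha$. On $(0,X)$ we have $|k|^2\le1+X^\beta$ and $2\Re k\,\Im k=(1-(x/X)^\beta)\sin\theta$. Therefore
\begin{equation}\label{eq:hb}
 \frac{\beta}{2(1+\beta)}\,\frac{X\sin\theta}{\sqrt{1+X^\beta}}\le h(\theta)\le X\sqrt{1+X^\beta}.
\end{equation}

(i) As $\beta\to0$, we have $T\to0$ and $\theta_*\to\alpha$. By \eqref{eq:hb}, $h(\theta)^\beta\to\sin\theta/\sin\alpha$ uniformly on $[\pi/2,\alpha]$. Fix $\theta'\in(\pi/2,\alpha)$ and consider the points $\pi/2+jT\le\theta'$, $j\ge0$. For small $\beta$ they lie in $(2T,\theta_*]$, and $h$ is smaller at the last of them than at the first. Hence $h(\psi-T)>h(\psi)$ at one of these points, and Corollary \ref{cor:simple} applies.

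(ii) Since $T<\pi$, we can fix $\varphi>0$ with $T<\pi-\varphi<2T$. Then we can fix $a,\delta>0$ such that $\tau=a\sin\rho(\theta-\varphi)$ is less than $-2B$ on $[\pi-\delta,\pi]$. Take $\psi=\alpha$ close to $\pi$. On $[\pi-\delta,\alpha]$ we have $g\ge-2B>\tau$, and $\tau(\alpha)<-B\le-h(\alpha)$. On $[\varphi,\pi-\delta]$, $X\to\infty$ uniformly as $\alpha\to\pi$. Since $\beta<2$, \eqref{eq:hb} shows that $g\to\infty$ uniformly there. Thus \eqref{eq:crit} holds strictly.
\end{proof}

For the Airy operator, $h$ is elementary and the criterion gives a numerical range.

\begin{thm}\label{thm:airy}
The eigenfunctions of $-d^2/dx^2+cx$ on the half-line are complete if $|\arg c|\le17\pi/18$, and incomplete if $|\arg c|<\pi$ is sufficiently close to $\pi$.
\end{thm}
\begin{proof}
The second claim is contained in Theorem \ref{thm:incomp}. For $\beta=1$ we have $T=2\pi/3$, and
\[
 \tfrac32h(\theta)=\sin\big(\tfrac32\theta-\alpha\big)+\frac{\sin^{3/2}(\alpha-\theta)}{\sqrt{\sin\alpha}} .
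\]
By Corollary \ref{cor:simple}, we may assume that $\alpha>T$. For $t=\alpha-\psi\in[0,\alpha-T)$,
\[
 \tfrac32\big(h(\psi)-h(\psi-T)\big)\ge2\sin\frac{\alpha-3t}2-\frac{\sin^{3/2}(\pi/3-t)}{\sqrt{\sin\alpha}} .
\]
Here $0<\pi/3-t<(\alpha-3t)/2<\pi/2$. Logarithmic differentiation then shows that the quotient of the second term by the first decreases in $t$. Hence the right-hand side is positive if it is so at $t=0$, that is, if $(1-\cos\alpha)\sin\alpha>3\sqrt3/16=0.324\ldots$. The function $(1-\cos\alpha)\sin\alpha$ decreases on $[2\pi/3,\pi]$ and exceeds $0.34$ at $17\pi/18$.
\end{proof}

\section{Application to strongly elliptic operators}

Let $\Omega\subset\R^d$ be a non-empty bounded open set. We consider the Dirichlet realization in $L^2(\Omega)$ of
\begin{equation}\label{eq:L}
 L=-\dv A\nabla,\qquad A=A^{\mathsf T}\in L^\infty(\Omega;\C^{d\times d}),\qquad
 \Re(A\zeta\cdot\bar\zeta)\ge\delta|\zeta|^2,\quad\zeta\in\C^d,
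\end{equation}
where $\delta>0$. The numerical range lies in a sector of opening less than $\pi$, and $L^{-1}\in\mathfrak S_p$ for $p>d/2$. Hence the root functions are complete when $d\le2$. The classical elliptic examples without completeness \cite{See,AM} have symbols whose values are not confined to a half-plane. We obtain strongly elliptic examples by winding an infinitely long tube into $\Omega$.

The construction uses a theorem of Filonov \cite{Fil}. For $n\ge3$ there are a bounded, uniformly positive, real symmetric matrix function $A_0$ on $\R^n$ and a real function $0\ne\chi\in H^1(\R^n)$ with compact support such that $-\dv A_0\nabla\chi=\mu\chi$ for some $\mu>0$. After scaling, we may assume that $\mu=1$, $\|\chi\|=1$, and that the support of $\chi$ lies in the open unit ball $\mathbb B$.

Set $\langle t\rangle:=(1+t^2)^{1/2}$ and $n=d-1$.

\begin{lem}\label{lem:tube}
If $d\ge4$, there is a smooth injective map $\Phi:\R\times\mathbb B\to\Omega$ whose Jacobian has modulus $\omega(t)^2=C\langle t\rangle^{-3n/4}$ and which has the following property. For $v=u\circ\Phi$, the quantities
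\[
 |\nabla u|^2\circ\Phi\qquad\text{and}\qquad|\partial_tv|^2+\langle t\rangle^{3/2}|\nabla_zv|^2
\]
are uniformly comparable.
\end{lem}
\begin{proof}
The map $(t,y)\mapsto(\sqrt{4+y_1}\,e^{2\pi it},y_2,\dots,y_n)$, followed by a similarity, embeds $(\R/\Z)\times\{|y|\le3\}$ smoothly in $\Omega$ with constant Jacobian. We compose it with
\[
 (t,z)\mapsto\big(t\bmod1,\ \gamma(t)+\epsilon\langle t\rangle^{-3/4}z\big),\qquad
 \gamma(t):=\big(\langle t\rangle^{-1/4}e^{2\pi i\sqrt2\,t},\tanh t,0\big),
\]
where $\R^n=\C\times\R\times\R^{n-3}$. The Jacobian has the stated form, and the comparison of gradients holds because $\gamma'$ is bounded. Injectivity for small $\epsilon$ follows from
\[
 |\gamma(t)-\gamma(t')|\ge C^{-1}\langle t\rangle^{-3/4}\quad\text{if }|t|\le|t'|\text{ and }j:=|t-t'|\in\{1,2,\dots\}.
\]
If $t$ and $t'$ have opposite signs, this is seen from the component $\tanh t$. Otherwise, if $j\ge\langle t\rangle^{1/2}$, the radii $\langle t\rangle^{-1/4}$ and $\langle t'\rangle^{-1/4}$ differ by the required amount. If $j<\langle t\rangle^{1/2}$, the radii are comparable, and we use $\dist(\sqrt2j,\Z)\ge1/(4j)$.
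\end{proof}

\begin{thm}\label{thm:ell}
For every non-empty bounded open set $\Omega\subset\R^d$, $d\ge4$, there is an operator \eqref{eq:L} for which the closed span of the root functions has infinite codimension in $L^2(\Omega)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:incomp}, there is $c=e^{i\alpha}$, $0<\alpha<\pi$, such that $H_\R:=-d^2/dt^2+c|t|^{3/2}$ in $L^2(\R)$ has $\dim\Vs(H_\R)=\infty$. Set
\[
 q(t):=c(|t|^{3/2}+K)-\omega''(t)/\omega(t).
\]
The last term is real and bounded. For large $K$, $|q|$ is therefore comparable to $\langle t\rangle^{3/2}$, and $0\le\arg q\le\alpha'$ for some $\alpha'<\pi$. With $v_j=u_j\circ\Phi$, define on $H^1_0(\Omega)$ the form
\[
 \mathfrak a(u_1,u_2):=\int_{\Omega\setminus\ran\Phi}\nabla u_1\cdot\nabla\bar u_2
 +\iint\big(\partial_tv_1\,\partial_t\bar v_2+q\,A_0(z)\nabla_zv_1\cdot\nabla_z\bar v_2\big)\,\omega^2\,dz\,dt .
\]
Let $L_0$ be the associated operator. By Lemma \ref{lem:tube}, $L:=e^{-i\alpha'/2}L_0$ has the form \eqref{eq:L}.

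Define an isometry $J:L^2(\R)\to L^2(\Omega)$ by $(Jy)\circ\Phi=y(t)\chi(z)/\omega(t)$, and $Jy=0$ outside $\ran\Phi$. It maps $C_0^\infty(\R)$ into $H^1_0(\Omega)$, and
\[
 \|\nabla Jy\|\le C\big(\|y'\|+\|\langle t\rangle^{3/4}y\|\big).
\]
Hence it maps the form domain of $H_\R$ into $H_0^1(\Omega)$. For $u\in H^1_0(\Omega)$ and $v=u\circ\Phi$, the compact support of $\chi$ gives
\[
 \eta:=J^*u=\omega\int_{\mathbb B}v\chi\,dz=\omega\int_{\mathbb B}A_0\nabla_zv\cdot\nabla\chi\,dz .
\]
The first expression shows that $\eta\in H^1(\R)$, and the second that $\langle t\rangle^{3/4}\eta\in L^2$. For $y\in\dom H_\R$, an integration by parts now yields
\[
 \mathfrak a(Jy,u)=\int_\R\big(\omega^2(y/\omega)'(\bar\eta/\omega)'+qy\bar\eta\big)\,dt
 =\langle(H_\R+cK)y,J^*u\rangle .
\]
Thus $L_0Jy=J(H_\R+cK)y$, and consequently $J\Vs(H_\R)\subset\Vs(L_0)=\Vs(L)$.
\end{proof}

\begin{rem}
The coefficients in Theorem \ref{thm:ell} are discontinuous. The construction leaves open the case of smooth coefficients on a smooth domain, and the case of a given domain in $\R^3$.
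\end{rem}

\begin{thebibliography}{Tum22}

\bibitem[Agm62]{Agm}
S.~Agmon.
\newblock On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems.
\newblock {\em Comm. Pure Appl. Math.}, 15:119--147, 1962.

\bibitem[AH15]{AH}
Y.~Almog and B.~Helffer.
\newblock On the spectrum of non-selfadjoint Schr\"odinger operators with compact resolvent.
\newblock {\em Comm. Partial Differential Equations}, 40:1441--1466, 2015.

\bibitem[Alm15]{Alm}
Y.~Almog.
\newblock Contribution to the list of open problems of the workshop {\em Mathematical aspects of physics with non-self-adjoint operators}.
\newblock American Institute of Mathematics, 2015.

\bibitem[AM89]{AM}
M.~S. Agranovich and A.~S. Markus.
\newblock On spectral properties of elliptic pseudo-differential operators far from self-adjoint ones.
\newblock {\em Z. Anal. Anwendungen}, 8:237--260, 1989.

\bibitem[Dav00]{Dav}
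E.~B. Davies.
\newblock Wild spectral behaviour of anharmonic oscillators.
\newblock {\em Bull. London Math. Soc.}, 32:432--438, 2000.

\bibitem[DS63]{DS}
N.~Dunford and J.~T. Schwartz.
\newblock {\em Linear operators. Part II}.
\newblock Interscience, New York, 1963.

\bibitem[ET17]{ET}
C.~Engstr\"om and A.~Torshage.
\newblock Accumulation of complex eigenvalues of a class of analytic operator functions.
\newblock arXiv:1709.01462, 2017.

\bibitem[Fil01]{Fil}
N.~Filonov.
\newblock Second-order elliptic equation of divergence form having a compactly supported solution.
\newblock {\em J. Math. Sci.}, 106:3078--3086, 2001.

\bibitem[GK69]{GK}
I.~C. Gohberg and M.~G. Kre\u{\i}n.
\newblock {\em Introduction to the theory of linear nonselfadjoint operators}.
\newblock American Mathematical Society, Providence, RI, 1969.

\bibitem[Hag06]{Hag}
M.~Hager.
\newblock Instabilit\'e spectrale semiclassique pour des op\'erateurs non-autoadjoints I: un mod\`ele.
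\newblock {\em Ann. Fac. Sci. Toulouse Math. (6)}, 15:243--280, 2006.

\bibitem[Lev96]{Lev}
B.~Ya. Levin.
\newblock {\em Lectures on entire functions}.
\newblock American Mathematical Society, Providence, RI, 1996.

\bibitem[Lid60]{Lid}
V.~B. Lidskii.
\newblock A non-self-adjoint operator of Sturm--Liouville type with discrete spectrum.
\newblock {\em Trudy Moskov. Mat. Obshch.}, 9:45--79, 1960.

\bibitem[Olv74]{Olv}
F.~W.~J. Olver.
\newblock {\em Asymptotics and special functions}.
\newblock Academic Press, New York, 1974.

\bibitem[See86]{See}
R.~Seeley.
\newblock A simple example of spectral pathology for differential operators.
\newblock {\em Comm. Partial Differential Equations}, 11:595--598, 1986.

\bibitem[SS17]{SS}
A.~M. Savchuk and A.~A. Shkalikov.
\newblock Spectral properties of the complex Airy operator on the half-line.
\newblock {\em Funct. Anal. Appl.}, 51:66--79, 2017.

\bibitem[Tum21]{Tum1}
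S.~Tumanov.
\newblock Completeness theorem for the system of eigenfunctions of the complex Schr\"odinger operator $\mathcal L_c=-d^2/dx^2+cx^{2/3}$.
\newblock {\em J. Funct. Anal.}, 280:108820, 2021.

\bibitem[Tum22]{Tum2}
S.~Tumanov.
\newblock Completeness theorem for the system of eigenfunctions of the complex Schr\"odinger operator $\mathcal L_{c,\alpha}=-d^2/dx^2+cx^{\alpha}$.
\newblock {\em J. Differential Equations}, 319:80--99, 2022.

\end{thebibliography}

\end{document}
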